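# Orientifolds and hypercharge embeddings with any number of branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Embeddings of the Standard Model in an orientifold gauge group are classified without a bound on the number of brane stacks or on their ranks. Once branes with equal Standard Model quantum numbers are combined, the conditions that tadpole cancellation and a massless hypercharge impose on the chiral spectrum can be solved in closed form. If the chiral states are quarks, leptons, mirrors and singlets, every solution is a unique integer combination of trinification quivers and four antisymmetric tensors of $U(4)$. Each of these occurs in a supersymmetric vacuum. For one color and one weak stack we find the exact range of the hypercharge parameter $x$, show that all realizations of the MSSM reduce to sixteen quivers, and extend the solution to arbitrary vector-like exotics.

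## 1. Introduction

In an orientifold vacuum the hypercharge of a particle is the sum of two charges, one for each end of an open string. Experiment determines only the sums. The charges of the ends affect gauge couplings, Yukawa selection rules and the existence of fractionally charged matter. Finding their possible values is therefore the first step of bottom-up model building [1,2,3].

The standard classification is due to Anastasopoulos, Dijkstra, Kiritsis and Schellekens [4]. They wrote
$$
Y=(x-\tfrac13)\,Q_{\bf a}+(x-\tfrac12)\,Q_{\bf b}+\dots \tag{1.1}
$$
where **a** and **b** are the color and weak stacks. They showed that the charges of the chiral states either leave $x$ free or fix it to one of $-\frac12,0,\frac12,1,\frac32$. Three restrictions were made for practical reasons: at most four stacks take part, color and weak isospin each come from one stack, and states that are chiral under the Chan-Paton group have standard charges. With more stacks, arbitrarily long chains of branes and lepton sectors with new continuous parameters appear to be possible. These were noted in [4] but not classified.

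Cvetič, Halverson and Richter added to the bottom-up analysis the conditions that a massless $Y$ imposes on the spectrum, and enumerated MSSM quivers with three and four stacks [5]. Five stacks were treated in [6,7], and three- and four-stack quivers with up to five extra fields in [8]. Particular five- and six-stack models appear in [9]. Related problems have been solved for two unitary stacks with neutral branes [10] and for a single $SU(n)$ with two-index fermions [11], and a class of D7-brane models was excluded in [12]. We know of no classification for an unbounded number of charged stacks.

We give one here. The method is to combine all branes that carry the same Standard Model representation, a formal version of brane recombination [13]. The consistency conditions survive this step, and the number and ranks of the stacks drop out of them. What remains is an infinite linear system that can be solved by hand. The results are as follows.

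- With the first two restrictions of [4] removed, the general solution is (3.4). It consists of one trinification quiver per family, plus multiples of exactly four quivers with a non-chiral spectrum.
- With one color and one weak stack, and at most $M$ mirror charged leptons, the charges can fix $x$ if and only if $2x\in\mathbb Z$ and either $-\frac12\le x\le\frac32$ or $-M\le x\le M+1$.
- Every realization of the MSSM spectrum with one color and one weak stack has $x=0$ or $x=\frac12$ and reduces to one of sixteen quivers.
- With the first and third restrictions removed, the general solution for rational charges is (5.1).
- All building blocks of (3.4) occur in a supersymmetric vacuum with cancelled tadpoles. Hence no further linear condition on the combined quiver holds in all vacua.

This is a bottom-up classification. The conditions we solve are necessary for a string vacuum, and we do not claim that every solution is realized by one.

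Section 2 states the assumptions and section 3 derives the general solution. Section 4 specializes it to one color and one weak stack. Exotics are included in section 5, with a combinatorial step left to appendix A. String vacua are discussed in section 6.

## 2. The configurations to be classified

### 2.1 Consistency conditions

Let $a,b,\dots$ label a finite set of stacks. The image of $a$ is $a^c$, with $a^c=a$ for orthogonal and symplectic stacks. The Chan-Paton spaces satisfy $V_{a^c}=V_a^*$. An embedding of $G_{\rm SM}=SU(3)\times SU(2)\times U(1)_Y$ in the Chan-Paton group $G_{\rm CP}$ makes each $V_a$ a representation of $G_{\rm SM}$. We work with Lie algebras, so $Y$ may have any real eigenvalues. We do not separate hidden from observable branes.

Let $\Gamma(a,b)=\Gamma(b,a)=-\Gamma(a^c,b^c)$ be the net number of left-handed fermions in $(V_a,V_b)$. Let $S_a$ and $A_a$ be the net numbers of symmetric and antisymmetric tensors, and put $\Gamma(a,a)=S_a+A_a$. For a $U(1)$ stack the integer $A_a$ is retained, although it counts no states. We call a configuration *consistent* if, for all $a$,
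$$
\sum_b\Gamma(a,b)\,\dim V_b=4\,(A_a-S_a), \tag{2.1}
$$
$$
\sum_b\Gamma(a,b)\,{\rm tr}_{V_b}Y=0 . \tag{2.2}
$$
The sums run over all labels, images included.

These are the known necessary conditions of [5, eqs. (6), (7), (10), (11)]. In terms of Ramond-Ramond charges, tadpole cancellation reads $\sum_b\dim V_b\,\pi_b=4\pi_O$, and the absence of an axion mass for $Y$ reads [3]
$$
\sum_b({\rm tr}_{V_b}Y)\,\pi_b=0 . \tag{2.3}
$$
Intersecting these two equations with $\pi_a$ gives (2.1) and (2.2). Only (2.1) was used in the bottom-up classification of [4].

The *chiral states* are those left after removing real representations and conjugate pairs of $G_{\rm CP}$. A configuration is *standard* if under $G_{\rm SM}$ they decompose into
$$
Q=(3,2)_{1/6},\quad u^c=(3^*,1)_{-2/3},\quad d^c=(3^*,1)_{1/3},\quad L=(1,2)_{-1/2},\quad e^c=(1,1)_1,
$$
their conjugates (mirrors), and neutral singlets. This is the third restriction of [4]. We assume it except in section 5 and appendix A.

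### 2.2 Reduced quivers

Decompose $V_a=\bigoplus_r m_{ar}\,r$ into irreducible representations of $G_{\rm SM}$, which we call *blocks*. Write the chiral spectrum as a formal sum of bifundamentals $(V_a,V_b)$ and tensors $S(V_a)$, $A(V_a)$. Expand it in blocks, using bilinearity and
$$
\begin{gathered}
S(V+V')=S(V)+S(V')+(V,V'),\qquad A(V+V')=A(V)+A(V')+(V,V'),\\
(r,r)=S(r)+A(r).
\end{gathered}
$$
Since we count net numbers, the conjugate of a term is minus that term, and self-conjugate terms are zero. We call the resulting integer combination of terms $(r,r')$, $S(r)$ and $A(r)$ the *reduced quiver* $\mathcal Q$. It has the same $G_{\rm SM}$-chiral spectrum as the configuration. Its coefficients are given by
$$
\Gamma(r,r')=\sum_{a,b}m_{ar}m_{br'}\Gamma(a,b),\qquad A_r-S_r=\sum_a m_{ar}(A_a-S_a),
$$
together with $A_r+S_r=\Gamma(r,r)$.

Multiply (2.1) and (2.2) by $m_{ar}$ and sum over $a$. Dimensions and traces are additive, so *the reduced quiver satisfies (2.1) and (2.2) with blocks in place of stacks*. Conversely, a solution for blocks is itself a consistent configuration, with one stack for each block.

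One consequence will be used repeatedly.

> $(*)$ If $S_r=A_r=0$, and $r$ is paired with at most two blocks, both singlets, then $r$ does not occur in $\mathcal Q$.

Indeed, for singlets of charges $y\ne y'$ with multiplicities $n,n'$, the conditions are $n+n'=0$ and $ny+n'y'=0$.

## 3. Bottom-up embeddings for any number of stacks

### 3.1 The allowed strings

We use the notation
$$
t_x=(3,1)_{x-1/3},\qquad w_x=(1,2)_{x-1/2},\qquad s_y=(1,1)_y,\qquad q_y=(3,2)_y ,
$$
so that $w_x^*=w_{1-x}$ and $s_y^*=s_{-y}$. The brane types A, B, C, D of [4] are $t_x,w_x,s_x,s_{x-1}$.

No other blocks occur in the chiral states of a standard configuration. The product of two non-trivial irreducible representations of $SU(3)$, or of $SU(2)$, contains the sum of their highest weights, which is not allowed. So in $(r,r')$ at most one end has color and at most one has isospin, and these must be a triplet, an anti-triplet or a doublet. For the same reason $S(r)$ requires a singlet.

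If $r$ has highest weight $\lambda$, then $A(r)$ contains the highest weight $2\lambda-\alpha$ for every simple root $\alpha$ not orthogonal to $\lambda$. This leaves $r=(1,1)$, $(1,2)$, $(3,1)$ and $(3^*,1)$. Imposing the hypercharges gives the following complete list, up to conjugation.

| State | Origin |
|---|---|
| $Q$ | $(t_x,w_x^*)$, $\ (q_y,s_{1/6-y})$ |
| $u^c$ | $(t_x^*,s_{x-1})$, $\ A(t_0)$ |
| $d^c$ | $(t_x^*,s_x)$, $\ A(t_{1/2})$ |
| $L$ | $(w_x,s_x^*)$ |
| $e^c$ | $(s_y,s_{y-1}^*)$ with $y>\frac12$, $\ S(s_{1/2})$, $\ A(w_1)$ |
| neutral singlet | $(s_y,s_y^*)$, $\ S(s_0)$, $\ A(w_{1/2})$ |
| no state | $A(s_y)$ |

*Table 1. Allowed strings. The neutral singlets are self-conjugate and drop out of $\mathcal Q$.*

The doublet $(w_x,s_{x-1}^*)$ has $Y=+\frac12$ and is the conjugate of $(w_{1-x},s_{1-x}^*)$.

### 3.2 Orientable solutions

The representations
$$
X_1=t_x,\qquad X_2=w_x+s_x,\qquad X_3=2s_x+s_{x-1}
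$$
all have dimension 3 and hypercharge trace $3x-1$. The trinification triangle $(X_1,X_2^*)+(X_2,X_3^*)+(X_3,X_1^*)$ therefore satisfies (2.1) and (2.2). Its reduced quiver is
$$
F(x)=(t_x,w_x^*)+(t_x^*,s_x)+(t_x^*,s_{x-1})+2(w_x,s_x^*)+(w_x,s_{x-1}^*)+(s_x,s_{x-1}^*). \tag{3.1}
$$
This is one net family, for any real $x$. Three copies give the orientable model of [4], where the relation to trinification was also observed.

### 3.3 Non-orientable solutions

Let $U$ be a four-dimensional representation with ${\rm tr}_U Y=0$. A single stack with the tensor $A(U)$ satisfies (2.1) and (2.2). Since $G_{\rm SM}$ acts through $SU(4)$, whose **6** is real, the spectrum is non-chiral under $G_{\rm SM}$. The reduced quiver need not vanish, however, because a state and its mirror can have different endpoints. We will need four examples:
$$
U_1=t_0+s_1,\quad U_2=w_1+s_0+s_{-1},\quad U_3=t_{1/2}+s_{-1/2},\quad U_4=s_{3/2}+3s_{-1/2}. \tag{3.2}
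$$
Expanding $N_i=A(U_i)$ gives
$$
\begin{aligned}
N_1&=A(t_0)-(t_0^*,s_{-1})+A(s_1),\\
N_2&=A(w_1)+(w_1,s_1^*)+(w_1,s_0)-(s_1,s_0)-A(s_1),\\
N_3&=A(t_{1/2})-(t_{1/2}^*,s_{1/2})-A(s_{1/2}),\\
N_4&=A(s_{3/2})+3(s_{3/2},s_{1/2}^*)-3S(s_{1/2})-6A(s_{1/2}).
\end{aligned} \tag{3.3}
$$
All these terms appear in table 1. For example, $F(0)+N_1+N_2$ is one family of $SU(5)$, and $F(\frac12)+N_3$ is one family of flipped $SU(5)$.

### 3.4 The general solution

We now show that there is nothing else. *For any Chan-Paton group and any embedding of $G_{\rm SM}$, the reduced quiver of a consistent standard configuration is*
$$
\boxed{\ \mathcal Q=\sum_x n(x)\,F(x)+\sum_{i=1}^4k_iN_i\ } \tag{3.4}
$$
*with unique integers $k_i$ and $n(x)$, finitely many of them non-zero. Conversely, every such sum is consistent and standard, and has $\sum_x n(x)$ families.*

The converse was shown above. For the rest, consider the terms
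$$
(t_x,w_x^*),\qquad A(t_0),\qquad A(w_1),\qquad A(t_{1/2}),\qquad A(s_{3/2}). \tag{3.5}
$$
Each occurs in exactly one of the quivers (3.1) and (3.3), with coefficient one. So $n(x),k_1,\dots,k_4$ must be their coefficients in $\mathcal Q$, which proves uniqueness.

Subtract the corresponding sum from $\mathcal Q$. The remainder $\mathcal Q'$ is consistent, is built from table 1, and contains none of the terms (3.5). We must show that it vanishes.

In $\mathcal Q'$ no block with color or isospin carries a tensor. The block $q_y$ can be paired only with $s_{1/6-y}$, the block $t_x^*$ only with $s_x$ and $s_{x-1}$, and the block $w_x$ only with $s_x^*$ and $s_{x-1}^*$. By $(*)$ none of them occurs. Thus $\mathcal Q'$ contains only singlets.

Suppose $\mathcal Q'\neq0$, and let $y$ be the largest absolute value of the charge of a block in it. Then $y>0$, since terms made only of $s_0$ vanish. By maximality $s_y$ is not paired with $s_{y+1}^*$. There are two cases.

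If $y\ne\frac12$, then $s_y$ occurs only in $(s_y,s_{1-y})$ and $A(s_y)$. Call their coefficients $e$ and $\alpha$. The conditions at $s_y$ are
$$
e+\alpha=4\alpha,\qquad (1-y)\,e+y\,\alpha=0 ,
$$
so that
$$
e=3\alpha,\qquad (3-2y)\,\alpha=0 . \tag{3.6}
$$
For $y\neq\frac32$ this gives $\alpha=0$. For $y=\frac32$ we have $\alpha=0$ because $A(s_{3/2})$ was subtracted. In both cases $e=0$.

If $y=\frac12$, then $s_y$ occurs only in $S(s_y)$ and $A(s_y)$, with coefficients $\sigma$ and $\alpha$. The conditions are $\sigma+\alpha=4(\alpha-\sigma)$ and $\sigma+\alpha=0$, so both vanish.

Either way $s_y$ does not occur, which is a contradiction. This proves (3.4).

Equation (3.6) is the reason why the list of $N_i$ is finite: a chain of singlet blocks with net chirality can end only at charge $\pm\frac32$.

Note also that each chirally connected component of a configuration is consistent by itself, and so contains a whole number of families. Hence no net number of charged leptons can come from a sector disconnected from the quarks. Such sectors (types G and H) were judged improbable in [4], and we see that they are impossible.

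## 4. One color stack and one weak stack

In this section there are three families, and color and weak isospin come from single stacks $t_x$ and $w_x$, as in (1.1). The other stacks are arbitrary in number and rank, and $Y$ may have components in their non-abelian generators. Then
$$
\mathcal Q=3F(x)+\sum_i k_iN_i . \tag{4.1}
$$
The available blocks force $k_1=0$ unless $x=0$, $k_2=0$ unless $x\in\{0,1\}$, and $k_3=0$ unless $x=\frac12$. Table 2 lists the resulting multiplicities.

| $x$ | $u^c$ | $d^c$ | $e^c$ | $(w_x,s_{x-1}^*)$ |
|---|---|---|---|---|
| $0$ | $3-k_1,\ k_1$ | $3$ | $3-k_2,\ k_2,\ 3k_4,\ -3k_4$ | $3-k_2$ |
| $\frac12$ | $3$ | $3-k_3,\ k_3$ | $3-3k_4,\ 3k_4$ | $-3$ |
| $1$ | $3$ | $3$ | $3-k_2,\ k_2,\ 3k_4,\ -3k_4$ | $3+k_2$ |
| $-\frac12,\ \frac32$ | $3$ | $3$ | $3+3k_4,\ -3k_4$ | $3$ |
| other | $3$ | $3$ | $3,\ 3k_4,\ -3k_4$ | $3$ |

*Table 2. Net multiplicities in (4.1). Entries separated by commas have different origins in table 1.*

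The one-parameter families found in [4] for $x=1$ and $x=-\frac12$ are $3F(1)+k_2N_2$ and $3F(-\frac12)+k_4N_4$.

### 4.1 Spectra without mirrors, and the MSSM

Let $M$ be the number of chiral states $(1,1)_{-1}$ and $H$ the number of chiral doublets $(1,2)_{1/2}$. They count mirror charged leptons and Higgs pairs. A negative entry in the $u^c$, $d^c$ or $e^c$ column requires at least that many mirrors, and the last column is a lower bound on $H$.

For $x\notin\{0,\frac12,1\}$ this gives $H\ge3$. For $x=1$ it gives $H\ge3+k_2$ and $M\ge-k_2$. Therefore
$$
H+M\le2\quad\Longrightarrow\quad x\in\{0,\tfrac12\}. \tag{4.2}
$$

If there are no mirror quarks and $M=0$, the $u^c$, $d^c$ and $e^c$ entries must be non-negative. Apart from $3F(x)$ with $x\notin\{0,\frac12,1\}$, exactly thirty reduced quivers remain:

- $x=0$, with $0\le k_1,k_2\le3$ and $k_4=0$ (sixteen);
- $x=\frac12$, with $0\le k_3\le3$ and $k_4\in\{0,1\}$ (eight);
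- $x=1$, with $0\le k_2\le3$ and $k_4=0$ (four);
- $x=-\frac12$ or $\frac32$, with $k_4=-1$ (two).

Now impose $H\le1$ as well. *Every consistent realization of the MSSM spectrum, with any number of neutral singlets, reduces to one of the sixteen quivers*
$$
\begin{aligned}
&3F(0)+k_1N_1+k_2N_2, && 0\le k_1\le3,\quad k_2\in\{2,3\},\\
&3F(\tfrac12)+k_3N_3+k_4N_4, && 0\le k_3\le3,\quad k_4\in\{0,1\}.
\end{aligned} \tag{4.3}
$$
All sixteen are needed. Each is itself such a realization, after adding a non-chiral Higgs pair if $H=0$.

Without mirrors, no anti-quarks or charged leptons cancel in the reduction, and by table 1 doublets always end on $s_{\pm x}$ or $s_{\pm(x-1)}$. So (4.3) also determines the hypercharge of every individual brane on which charged chiral matter ends:
$$
\begin{aligned}
Y&=-\tfrac13Q_{\bf a}-\tfrac12Q_{\bf b}+\textstyle\sum_i y_iQ_i, && y_i\in\{0,\pm1\},\qquad\text{or}\\
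Y&=\tfrac16Q_{\bf a}+\textstyle\sum_i y_iQ_i, && y_i\in\{\pm\tfrac12,\pm\tfrac32\}.
\end{aligned} \tag{4.4}
$$
Adding stacks can never produce another value.

The assumption of one color stack is needed for (4.2). For generic $x$, the diagonal embedding $2F(x)+F(1-x)$ has exactly three families and $H=M=0$. The $U(2)$ condition then cancels between families, as it does in [3].

### 4.2 The range of $x$

We say that $x$ is *fixed* if every generator of $G_{\rm CP}$ that commutes with $G_{\rm SM}$ and annihilates all chiral states vanishes on the color stack. Otherwise such a generator can be added to $Y$, changing $x$ but no charges. This is a property of the original configuration, since strings that cancel in $\mathcal Q$ can still fix $x$.

We will show that *a consistent standard configuration with $x$ fixed and at most $M$ mirror charged leptons exists if and only if*
$$
2x\in\mathbb Z\qquad\text{and}\qquad\Big(-\tfrac12\le x\le\tfrac32\quad\text{or}\quad -M\le x\le M+1\Big). \tag{4.5}
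$$

**Necessity.** Let $\Sigma$ be a set of blocks that contains $t_x$ and is disjoint from its conjugate. The operator equal to $+1$ on $\Sigma$, $-1$ on the conjugate blocks and $0$ elsewhere is a generator of $G_{\rm CP}$ commuting with $G_{\rm SM}$. It annihilates strings $(r,r'^*)$ with $r,r'\in\Sigma$, as well as strings with no end in $\Sigma$ or its conjugate.

If $2x\notin\mathbb Z$, let $\Sigma$ consist of $t_x$, $w_x$ and all $s_y$ with $y\in x+\mathbb Z$. By table 1 all chiral states are annihilated, so $x$ is not fixed.

Now let $2x\in\mathbb Z$, put $h=\max(x,1-x)$, and assume $h\ge2$. By *link $y$* we mean the states $(s_y,s_{y-1}^*)$ and their mirrors, with $S(s_{1/2})$ understood for $y=\frac12$. Choose any positive $y$ among $h-1,h-2,\dots$, and let $\Sigma$ consist of $t_x$, $w_x$ and
$$
s_y,\ s_{y+1},\ \dots\quad(x\ge2),\qquad\qquad s_{-y},\ s_{-y-1},\ \dots\quad(x\le-1).
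$$
By table 1, the only states not annihilated are those of link $y$. If $x$ is fixed, all $\lceil h-1\rceil$ of these links must therefore contain chiral states.

The leptons of $F(x)$ lie on link $h$. By (4.1) the lower links have net multiplicity zero, except that links $\frac32$ and $\frac12$ have $3k_4$ and $-3k_4$. An occupied link of net multiplicity zero contains a mirror. If $k_4\ne0$, the two exceptional links together contain at least three. Hence $M\ge\lceil h-1\rceil$, which is the last condition in (4.5).

**Sufficiency.** For $x=0,\frac12,1$ take $3F(x)$, with $O(1)$ for $s_0$ and $Sp(2)$ for $w_{1/2}$. For $x=-\frac12,\frac32$ take $3F(x)-N_4$. These have $M=0$, and $x$ is fixed by a real stack or a symmetric tensor connected to the color stack.

For $h\ge2$, introduce two $U(1)$ stacks $a_y,a'_y$ of hypercharge $y$ for each positive $y=h-1,h-2,\dots$. Add one $U(1)$ stack $a_h=a'_h$ of hypercharge $h$ and, if $h$ is an integer, one $O(1)$ stack $a_0=a'_0$.

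The singlet blocks of $F(x)$ are $s_h$ and $s_{h-1}$, up to conjugation. Take one copy of $F(x)$ on $a_h,a_{h-1}$ and two copies on $a_h,a'_{h-1}$, all with the same color and weak stacks. With $\epsilon_y=(-1)^{h-y-1}$ and $y\in h+\mathbb Z$, add
$$
\begin{aligned}
&\sum_{1\le y\le h}\epsilon_y\big[(a_y,a_{y-1}^*)-(a'_y,a_{y-1}'^*)\big]\;-\;2\sum_{1\le y<h}\epsilon_y\,(a_y,a_y'^*)\\
&\qquad+\epsilon_{1/2}\big[S(a_{1/2})+2A(a_{1/2})-S(a'_{1/2})-2A(a'_{1/2})\big],
\end{aligned} \tag{4.6}
$$
omitting the second line if $h$ is an integer.

The copies of $F(x)$ are consistent, so only (4.6) has to be checked.

- For $1\le y<h$, the stacks $a_y$ and $a'_y$ are paired with charges $-(y+1),-y,-(y-1)$, with multiplicities proportional to $1,-2,1$. Both sums vanish.
- At $a_h$ and $a_0$ the primed and unprimed terms cancel.
- At $a_{1/2}$ and $a'_{1/2}$, up to an overall sign, (2.1) reads $1+3=4(2-1)$ and (2.2) reads $-\frac32+\frac32=0$.

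Link $h$ now holds three leptons $(a_h,a'^*_{h-1})$ and no mirror. Every lower link holds one lepton and one mirror, so $M=\lceil h-1\rceil$. The chain connects the color stack to a real stack or a symmetric tensor, so $x$ is fixed. This proves (4.5).

Thus the five values of [4] remain the only ones, for any number of stacks, exactly when mirror charged leptons are absent. A single mirror already allows $x=-1$ and $x=2$, with six stacks.

### 4.3 Return to individual branes

For abelian extra stacks the reduction can be undone explicitly. Keep the color and weak stacks of (4.1). Distribute the charged strings in any way over $U(1)$ or $O(1)$ stacks with charges $y_a\ge0$, allowing mirrors, so that they reduce to the charged terms of (4.1). For each of these stacks define
$$
\kappa_a=\sum_{b\ne a}\Gamma(a,b)\,\dim V_b\;(y_a+y_b),
$$
the net total hypercharge of the bifundamentals ending on $a$. Here $y_b$ is the hypercharge of $V_b$. *The distribution can be completed to a consistent configuration by neutral singlets and stateless tensors if and only if $\kappa_a\in2y_a\mathbb Z$ for every $a$.*

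To see this, add $y_a$ times (2.1) to (2.2). The result is
$$
\kappa_a=2y_a\,(A_a-3S_a). \tag{4.7}
$$
Neutral singlets do not contribute to $\kappa_a$, so the condition is necessary.

Conversely, for $y_a>0$ define $A_a$ by (4.7). The reduction of (4.7) determines the coefficient of $A(s_y)$ from the charged terms, so the reduced quiver is (4.1). The violations of (2.1) therefore sum to zero over the stacks of each positive charge. A neutral string $(V_a,V_b^*)$ moves one unit of violation between two such stacks, so all violations can be removed. Then (2.2) follows from (4.7).

For $y_a=0$, the condition $\kappa_a=0$ is (2.2). Equation (2.1) is empty for $O(1)$. For $U(1)$ it can be met with neutral tensors, because $5S_a-3A_a$ takes all integer values. The conditions on the color and weak stacks are those of the reduced quiver.

## 5. Arbitrary vector-like exotics

We now drop the requirement that the configuration be standard. We keep single color and weak stacks and take all hypercharges rational, as for a compact $U(1)_Y$. The only condition on the spectrum is that its $G_{\rm SM}$-chiral part consists of three families. We will show that *the consistent reduced quivers are exactly*
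$$
\mathcal Q=3F(x)+\sum_j k_j\,A(U_j),\qquad k_j\in\mathbb Z, \tag{5.1}
$$
*where each $U_j$ has dimension four and ${\rm tr}\,Y=0$, and consists of $t_x$ and one singlet, of $w_x$ and two singlets, or of four singlets.* The decomposition is no longer unique.

Every such sum is consistent and has three families, by sections 3.2 and 3.3. Conversely, let $\mathcal Q$ be given, and call its color block $t_x$ and its weak block $w$.

The term $S(t_x)$ is the only source of color sextets, so it is absent. The term $S(w)$ is either self-conjugate or the only source of a complex weak triplet, so it is absent too. The terms $(t_x,w)$ and $(t_x,w^*)$ either coincide or have different hypercharges. Hence, conjugating $w$ if necessary, $w=w_x$ and the only such term is $3(t_x,w_x^*)$. Subtract $3F(x)$. The remainder is consistent and has a non-chiral spectrum, and all subtractions below preserve both properties.

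Remove $A(t_x)$ by subtracting a multiple of $A(t_x+s_{1-3x})$. The remaining colored terms $(t_x,s_y)$ give color triplets of distinct hypercharges. Their coefficients must therefore vanish.

Next let $c_u$ be the coefficient of $(w_x,s_{u-x+1/2})$, which gives a doublet of hypercharge $u$. A non-chiral spectrum requires $c_u=c_{-u}$. If $x=\frac12$, conjugation also gives $c_u=-c_{-u}$, and the weak block drops out. Otherwise (2.1) at $w_x$ reads $\sum_u c_u=2A_{w_x}$, so $c_0$ is even. Subtracting
$$
\sum_{u>0}c_u\,A\big(w_x+s_{u-x+1/2}+s_{-u-x+1/2}\big)+\tfrac12c_0\,A\big(w_x+2s_{1/2-x}\big)
$$
then removes every term containing $w_x$, including $A(w_x)$.

What is left is a consistent quiver of singlets with a non-chiral spectrum. Appendix A shows that it is an integer combination of tensors $A(U)$ with $U$ made of four singlets of total charge zero. This proves (5.1).

Diagonal embeddings that also contain exotics of non-standard charge are covered by neither (3.4) nor (5.1).

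## 6. Realization in string vacua

One may ask whether some further linear condition removes part of (3.4). A known vacuum shows that none does.

The supersymmetric $T^6/\mathbb Z_3$ orientifold with one discrete Wilson line has a tadpole solution with gauge group $U(4)^4$ [14,15]. Its chiral spectrum is
$$
3A(V_0)+3\big[(V_1,V_2^*)+(V_2,V_3^*)+(V_3,V_1^*)\big].
$$
In the T-dual picture, eight D3-branes at the origin give $V_0$. Twelve D3-branes at another $\mathbb Z_3$ fixed point, with twelve at its image, give $V_1,V_2,V_3$. Embed $G_{\rm SM}$ by
$$
V_j=X_j+s_x\quad(j=1,2,3),\qquad V_0=U_i,\ \ U_i^*\ \text{ or }\ 4s_0 .
$$

The trace of $Y$ vanishes on $V_0$ and equals $4x-1$ on each of the other three stacks. The three fractional brane charges add up to the charge of a bulk D3-brane, and so do their images. The full condition (2.3) therefore holds, and $Y$ is massless.

All chiral states appear in table 1. The terms due to the added $s_x$ cancel around the triangle, so the reduced quivers are
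$$
3F(x)+3N_i,\qquad 3F(x)-3N_i,\qquad 3F(x),
$$
for every $x$ and every $i$. Their affine span contains all three-family solutions (3.4). Hence *any linear equation for the reduced quiver that holds in all supersymmetric standard three-family vacua holds for every three-family solution (3.4).*

These examples are existence proofs only. They contain mirrors, and for $i\le3$ they embed color or isospin diagonally. In none of them is $x$ fixed in the sense of section 4.2. We have not constructed tadpole solutions in which the charges fix $x$ to a value other than $0$ or $\frac12$.

The Gepner vacua of [4] give a check on the stateless tensors. For $x=\frac12$ and $k_4=0$, equation (4.1) predicts $3-k_3$ bifundamental anti-quarks $d^c$, three tensors $S(s_{1/2})$, and $3-k_3$ tensors $A(s_{1/2})$. Model 16674 of [4] has two chiral antisymmetric color tensors, so $k_3=2$, and its listed chiralities are indeed $1$, $3$ and $1$. Model 761 has $k_3=3$, and they are $0$, $3$ and $0$.

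## Appendix A. Non-chiral quivers of singlets

Let $\mathcal Q\ne0$ be a consistent quiver of singlets with a non-chiral spectrum. Rescale $Y$ so that all charges are integers, and let $m\ge1$ be the largest in absolute value. We remove $s_m$ by subtracting tensors $A(U)$, without introducing larger charges. Induction on $m$ then gives the claim.

The terms $S(s_m)$ and $(s_m,s_{m-1})$ are the only sources of states of charge $\pm2m$ and $\pm(2m-1)$, so they are absent. Hence $s_m$ occurs only in $A(s_m)$ and in terms $(s_m,s_j)$ with
$$
j\in J=\{-m+1,\dots,m-2\}.
$$
If $m=1$, then $J$ is empty and (2.1) removes $A(s_1)$. Assume from now on that $m\ge2$.

Call $(j,j',j'')$ a *triple* if its entries lie in $J$ and add up to $-m$. The tensor $A(s_m+s_j+s_{j'}+s_{j''})$ is then of the required kind. It involves $s_m$ only through
$$
A(s_m)+(s_m,s_j)+(s_m,s_{j'})+(s_m,s_{j''}).
$$

For $j\in J$, let $j'$ and $j''$ be the floor and ceiling of $-(m+j)/2$. They lie between $-m+1$ and $0$, so this is a triple. With $\delta(j)=|3j+m|$ we have
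$$
\delta(j'),\ \delta(j'')\le\tfrac12\big(\delta(j)+3\big),
$$
which is less than $\delta(j)$ when $\delta(j)>3$. Subtracting multiples of these tensors in order of decreasing $\delta$, we remove all terms $(s_m,s_j)$ with $\delta(j)>3$.

If $3\nmid m$, two adjacent values of $j$ remain. If $m=3l$, the values $-l-1,-l,-l+1$ remain. They form a triple, which we use to remove $-l+1$.

In both cases two values are left, and the triple whose entries differ by at most one uses only those values. Subtract a multiple of its tensor to remove $A(s_m)$. Now $s_m$ has no tensors and at most two partners, so by $(*)$ it no longer occurs.

## References

[1] I. Antoniadis, E. Kiritsis and T. N. Tomaras, *A D-brane alternative to unification*, hep-ph/0004214.

[2] G. Aldazabal, L. E. Ibáñez, F. Quevedo and A. M. Uranga, *D-branes at singularities: a bottom-up approach to the string embedding of the standard model*, hep-th/0005067.

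[3] L. E. Ibáñez, F. Marchesano and R. Rabadán, *Getting just the standard model at intersecting branes*, hep-th/0105155.

[4] P. Anastasopoulos, T. P. T. Dijkstra, E. Kiritsis and A. N. Schellekens, *Orientifolds, hypercharge embeddings and the Standard Model*, hep-th/0605226.

[5] M. Cvetič, J. Halverson and R. Richter, *Realistic Yukawa structures from orientifold compactifications*, arXiv:0905.3379.

[6] M. Cvetič, J. Halverson and R. Richter, *Mass hierarchies from MSSM orientifold compactifications*, arXiv:0909.4292.

[7] M. Cvetič, J. Halverson, P. Langacker and R. Richter, *The Weinberg operator and a lower string scale in orientifold compactifications*, arXiv:1001.3148.

[8] M. Cvetič, J. Halverson and P. Langacker, *Implications of string constraints for exotic matter and Z′s beyond the Standard Model*, arXiv:1108.5187.

[9] C. Kokorelis, *New Standard Model vacua from intersecting branes*, hep-th/0205147; *Exact Standard Model compactifications from intersecting branes*, hep-th/0206108.

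[10] B. Gato-Rivera and A. N. Schellekens, *GUTs without guts*, arXiv:1401.1782.

[11] P. Agrawal, M. Nee and M. Reig, *A new GUT*, arXiv:2611.24671.

[12] M. Jain, *Can componentwise D7-tadpole cancellation yield a chiral Standard Model? A no-go for smooth O7⁻ orientifolds*, arXiv:2610.28730.

[13] D. Cremades, L. E. Ibáñez and F. Marchesano, *Intersecting brane models of particle physics and the Higgs mechanism*, hep-th/0203160.

[14] G. Aldazabal, A. Font, L. E. Ibáñez and G. Violero, *D=4, N=1, type IIB orientifolds*, hep-th/9804026.

[15] L. E. Ibáñez, R. Rabadán and A. M. Uranga, *Anomalous U(1)'s in type I and type IIB D=4, N=1 string vacua*, hep-th/9808139.
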